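\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-Up}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\CB}{\operatorname{CB}}

\begin{document}

\title[Degree of irrationality of hypersurfaces]
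{A Short Proof of the Theorem on the Degree of Irrationality of Very General Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parskip}{.08in}

\section*{Introduction}

Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU} determined the degree of irrationality of a very general hypersurface of large degree. This note gives a simpler, self-contained proof of their theorem. It rests on one observation: when a rational family of lines fills up projective space, the small-dimensional loci along which the lines meet have geometric genus zero.

The \emph{degree of irrationality} $\irr(X)$ of a complex projective variety $X$ of dimension $n$ is the smallest degree of a dominant rational map $X \dra \PP^n$. For a smooth hypersurface $X \subseteq \PP^{n+1}$ of degree $d\ge 2$, projection from a point of $X$ gives $\irr(X) \le d-1$. By Noether's theorem, equality holds for plane curves. Building on work of Lopez and Pirola \cite{LP}, Bastianelli, Cortini and De Poi \cite{BCD} treated surfaces and threefolds, and conjectured the following statement in all dimensions.

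\begin{theoremalpha}[{\cite[Theorem C]{BDELU}}]\label{ThmA}
If $X \subseteq \PP^{n+1}$ is a very general hypersurface of degree $d \ge 2n+1$, then
\[ \irr(X) \ = \ d-1. \]
When $d \ge 2n+2$, every dominant rational map $X \dra \PP^n$ of degree $d-1$ is given by projection from a point of $X$.
\end{theoremalpha}

The proof in \cite{BDELU} starts from two results of \cite{BCD}: the general fibres of a map of small degree span lines, and these lines form a congruence of order one. The residual intersections of the lines with $X$ sweep out a subvariety $S$, say of dimension $s$, which a general line meets in $e$ residual points. To exclude $s>0$, one plays two inequalities against each other. The first, $e(n-s)\le n$, comes from the ramification divisor of the congruence. The second, $e \ge d-2n+s$, comes from a theorem on covering gonality combined with computations of Ein and Voisin. They leave open a case in degree $2n+1$, which requires a further argument with blow-ups and a second family of curves. This is the proof outlined in the survey \cite{CM}, and the extensions in \cite{Yang} and \cite{LM} follow the same plan. We know of no other.

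Here the order of the congruence, covering gonality, both inequalities and the extra case are all dispensed with. The following statement takes their place.

\begin{theoremalpha}\label{ThmB}
Let $y \mapsto \ell_y$ be a rational map from $\PP^n$ to the Grassmannian of lines in $\PP^{n+1}$, such that the $\ell_y$ sweep out a dense subset of $\PP^{n+1}$. Let $S \subseteq \PP^{n+1}$ be a subvariety with $0 < \dim S < n$. Suppose that there is an $n$-dimensional subvariety
\[ Y \ \subseteq \ \PP^n \times S, \]
mapping onto both factors, whose fibre $Y_y \subseteq S$ lies on $\ell_y$ for general $y$. Then $p_g(S) = 0$.
\end{theoremalpha}

\noindent The reason is quickly explained. A holomorphic form on $S$ has trace zero on $\PP^n$. The trace has one term for each point of $Y_y$, and these terms cannot cancel, because their kernels lie in different eigenspaces of a single matrix. From Theorem \ref{ThmB} we deduce a criterion that applies to an individual hypersurface.

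\begin{theoremalpha}\label{ThmC}
Let $X \subseteq \PP^{n+1}$ be a smooth hypersurface of degree $d \ge 2n+1$. Assume that $p_g(S)>0$ for every subvariety $S \subseteq X$ with $0 < \dim S < n$. Then the conclusions of Theorem \ref{ThmA} hold for $X$.
\end{theoremalpha}

\noindent Ein \cite{Ein} showed that a very general hypersurface of degree $d \ge 2n+1$ satisfies this hypothesis, so Theorem \ref{ThmA} follows.

In \S 1 we recall the trace of a form and its Cayley--Bacharach consequences, following \cite{Mumford}, \cite{LP} and \cite{BCD}. Theorem \ref{ThmB} is proved in \S 2. Theorems \ref{ThmC} and \ref{ThmA} are deduced in \S 3, and \S 4 poses two questions. The known results that we need, including Ein's, have short proofs, and we give all of them.

The new step is Theorem \ref{ThmB}, which we have not found in the literature, together with its use here. The strategy of studying the residual intersection comes from \cite{BCD} and \cite{BDELU}. The description of the focal points of a family of lines by eigenvalues is classical (see for instance \cite{AF}). Theorem \ref{ThmB} can be seen as a substitute for the conjecture, made in the introduction of \cite{BCD}, that the fundamental loci of congruences of order one contain rational curves.

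We work over $\CC$, with $n \ge 1$. Varieties are reduced and irreducible, and $p_g(S) = h^0(\widetilde S, K_{\widetilde S})$ for a desingularization $\widetilde S$ of a projective variety $S$. A map $f : X \dra \PP^n$ is \emph{given by projection from $p$} if it agrees with that projection up to a birational automorphism of $\PP^n$.

\section{Traces and the Cayley--Bacharach Property}

This section collects the known facts about correspondences that we will use. Let $S$ be a projective variety of dimension $s$. Fix a desingularization $\widetilde S \to S$, and a dense open set $S^0 \subseteq S$ over which it is an isomorphism.

\begin{definition}
A \emph{correspondence} from $\PP^n$ to $S$ is an $n$-dimensional subvariety $Y \subseteq \PP^n \times S$ that maps onto both factors. Its \emph{degree} is the degree $e$ of $Y \to \PP^n$.
\end{definition}

A proper closed subset of $Y$ has dimension less than $n$, so it misses the general fibre $Y_y$. Therefore, by generic smoothness, a general point $y \in \PP^n$ has an analytic neighborhood $U$ over which $Y$ is the disjoint union of the graphs of holomorphic submersions
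\[ p_1, \ldots, p_e : U \lra S^0. \]
We call these the \emph{branches} of $Y$ at $y$.

\begin{lemma}[cf.\ \cite{Mumford}]\label{Trace}
If $s \ge 1$ and $\omega \in H^0(\widetilde S, K_{\widetilde S})$, then
\[ p_1^*\omega + \cdots + p_e^*\omega \ = \ 0. \]
\end{lemma}

\begin{proof}
The sum is independent of the order of the branches, so it defines a holomorphic $s$-form $\tau$ on a dense Zariski-open subset of $\PP^n$. Choose a desingularization $\widetilde Y$ of $Y$ that maps to $\widetilde S$. Then $\omega$ pulls back to a holomorphic form on $\widetilde Y$, and $\tau$ is its sum over the sheets of $\widetilde Y \to \PP^n$. Away from a subset of codimension at least two in $\PP^n$, this map is finite and locally of the form
\[ (z_1, z_2, \ldots, z_n) \ \mapsto \ (z_1^r, z_2, \ldots, z_n). \]
Summing a holomorphic form over these $r$ sheets leaves only the terms of its power series that are invariant when $z_1$ is multiplied by an $r$-th root of unity. Such terms are holomorphic forms in $z_1^r, z_2, \ldots, z_n$. Hence $\tau$ extends in codimension one, and then to all of $\PP^n$ by Hartogs' theorem. But $H^0(\PP^n, \Omega^s) = 0$.
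\end{proof}

A non-empty finite set $\Gamma \subseteq \PP^{n+1}$ \emph{satisfies $\CB(k)$} if, for each $x \in \Gamma$, every homogeneous polynomial of degree $k$ vanishing on $\Gamma \setminus \{x\}$ also vanishes at $x$.

\begin{lemma}[{\cite[Lemma 2.4]{BCD}}]\label{CB}
Suppose that $\Gamma$ satisfies $\CB(k)$, where $k \ge 0$. Then $|\Gamma| \ge k+2$. If $|\Gamma| \le 2k+1$, then $\Gamma$ lies on a line.
\end{lemma}

\begin{proof}
If $|\Gamma| \le k+1$, some product of $k$ linear forms vanishes at all but exactly one of the points. This proves the first assertion.

For the second we use induction on $k$, the case $k=0$ being vacuous. For any line $L$, the set $\Gamma \setminus L$ is empty or satisfies $\CB(k-1)$: multiply by a linear form that vanishes on $L$ and at no point of $\Gamma\setminus L$. Take $L$ through two points of $\Gamma$, and suppose that $\Gamma \not\subseteq L$. Then $\Gamma \setminus L$ has at most $2k-1$ points, so by induction it lies on a line $L'$. It also has at least $k+1$ points. Hence $\Gamma \setminus L'$ has at most $k$ points. This is too few to satisfy $\CB(k-1)$, so $\Gamma \subseteq L'$.
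\end{proof}

\begin{proposition}[{\cite[Theorem 2.5]{BCD}}]\label{Collinear}
Let $X \subseteq \PP^{n+1}$ be a smooth hypersurface of degree $d \ge n+2$, and let $Y$ be a correspondence of degree $e$ from $\PP^n$ to $X$. Then $e \ge d-n$. If $e \le 2d-2n-3$, then the general fibre $Y_y$ lies on a line.
\end{proposition}

\begin{proof}
Here the branches are local isomorphisms. By Lemma \ref{Trace}, a section of $K_X = \OO_X(d-n-2)$ that vanishes at all but one of the points $p_i(y)$ vanishes at the last one too. So $Y_y$ satisfies $\CB(d-n-2)$, and Lemma \ref{CB} applies.
\end{proof}

\section{Families of Lines and Geometric Genus}

In this section we prove Theorem \ref{ThmB}. The idea is to apply Lemma \ref{Trace} to $S$ itself, and to restrict the resulting identity to a subspace on which only one term survives.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Put $s = \dim S$. Choose affine coordinates $(t,w) \in \CC \times \CC^n$ on $\PP^{n+1}$ so that $S$ does not lie at infinity and the general line of the family is a graph
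\[ \ell_y \ : \ \ w \, = \, t\, a(y) + b(y), \]
where $a$ and $b$ are $\CC^n$-valued rational functions on $\PP^n$. By hypothesis the map $(t,y) \mapsto (t,\, t\,a(y)+b(y))$ is dominant, so its Jacobian $\det (t\, da + db)$ is not identically zero. After translating the coordinate $t$, we may assume that $db$ is invertible at a general point of $\PP^n$.

Suppose that there is a non-zero form $\omega \in H^0(\widetilde S, K_{\widetilde S})$. Fix a general $y \in \PP^n$, and let $T = T_y\PP^n$. The branches of $Y$ at $y$ can be written as
\[ p_i \ = \ (\, t_i\, ,\ t_i\, a + b\, ), \qquad i = 1, \ldots, e, \]
for holomorphic functions $t_i$. The numbers $t_i(y)$ are distinct, since the $p_i(y)$ are distinct points of $\ell_y$. As $y$ is general, $\omega$ does not vanish at $p_1(y)$. Set
\[ K_i \ = \ \ker \big( dp_i : T \lra T_{p_i(y)}S \big). \]
Because $p_i$ is a submersion, $\dim K_i = n-s > 0$.

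If $v \in K_i$, then $dt_i(v) = 0$, and therefore
\[ t_i(y)\, da(v) \, + \, db(v) \ = \ 0. \]
Since $db$ is invertible and $K_i \ne 0$, it follows that $t_i(y) \neq 0$, and that $K_i$ lies in the eigenspace of
\[ (db)^{-1} \circ da \ : \ T \lra T \]
for the eigenvalue $-1/t_i(y)$. These eigenvalues are distinct. Hence \emph{the sum $K_1 + \cdots + K_e$ is direct}.

We can thus choose a complement $C \subseteq T$ to $K_1$ that contains $K_2, \ldots, K_e$. It has dimension $s$, and $dp_1$ maps it isomorphically onto $T_{p_1(y)}S$. So the $s$-form $p_1^*\omega$ is non-zero on $C$. For $i \ge 2$, the restriction of $dp_i$ to $C$ has a non-zero kernel, so $p_i^*\omega$ is zero on $C$. Therefore $\sum p_i^*\omega \ne 0$, which contradicts Lemma \ref{Trace}.
\end{proof}

\begin{remark} \textbf{(Comparison with the earlier proof).}
Taking dimensions in the inclusion $K_1 \oplus \cdots \oplus K_e \subseteq T$ gives the inequality $e(n-s) \le n$ of \cite{BDELU}. The gain comes from using the direct sum itself. It shows that no cancellation occurs in the trace, however large $e$ is. Consequently a single non-zero form on $S$ gives a contradiction, and one does not need enough forms to separate $e$ points.
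\end{remark}

\begin{example}
The lines do have to fill up $\PP^{n+1}$. The lines on a smooth quadric $Q \subseteq \PP^4$ are parametrized by $\PP^3$. If $S$ is the intersection of $Q$ with a general cubic, then the incidence variety $Y \subseteq \PP^3 \times S$ is a correspondence of degree three with $Y_y \subseteq \ell_y$. But $S$ is a $K3$ surface.
\end{example}

\section{Rational Coverings by Hypersurfaces}

We now prove Theorem \ref{ThmC}, and then check that its hypothesis holds for very general hypersurfaces.

\begin{setup}\label{Setup}
Let $X$ be as in Theorem \ref{ThmC}, and let $f : X \dra \PP^n$ be a dominant rational map of degree $\delta$. Assume that either
\begin{itemize}
\item[(a)] $\delta \le d-2$; or
\item[(b)] $\delta = d-1$ and $d \ge 2n+2$.
\end{itemize}
\end{setup}

\noindent We will show that $f$ is given by projection from a point of $X$. Such a projection has degree $d-1$, so this rules out (a) and proves both assertions of the theorem. The construction of the residual correspondence below, and the count excluding the case $s=n$, follow \cite[\S 4]{BCD} (see also \cite{LM}).

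\begin{proof}[Proof of Theorem \ref{ThmC}]
The graph $Z \subseteq \PP^n \times X$ of $f$ is a correspondence of degree $\delta$, and in both cases of Set-Up \ref{Setup} one has $\delta \le 2d-2n-3$. By Proposition \ref{Collinear},
\begin{equation}\label{Half}
\delta \ \ge \ d-n \ > \ d/2,
\end{equation}
and the general fibre $Z_y$ spans a line $\ell_y$, which depends rationally on $y$. The closure of the union of the $\ell_y$ is irreducible and contains $X$. It is not equal to $X$, because the hypotheses imply that $X$ contains no lines. So the $\ell_y$ sweep out a dense subset of $\PP^{n+1}$.

We claim that the general $\ell_y$ meets $X$ at some point outside $Z_y$. Consider the locally closed set of points $x \in X$ at which $\ell_{f(x)}$ is defined and tangent to $X$. If it were dense, it would contain the general fibre $Z_y$. B\'ezout's theorem would then give $d \ge 2\delta$, contrary to \eqref{Half}. So $\ell_y$ meets $X$ transversally at each of the $\delta$ points of $Z_y$. As $\delta < d$, the claim follows.

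Hence the locally closed set
\[ \{ (y,x) \in \PP^n \times X \ : \ \ell_y \text{ is defined and } x \in \ell_y \} \, \setminus \, Z, \]
whose fibres over $\PP^n$ are finite, has an irreducible component dominating $\PP^n$. Let $Y$ be the closure of this component, let $S \subseteq X$ be the image of $Y$, and put $s = \dim S$. Then $Y$ is a correspondence from $\PP^n$ to $S$, and $Y_y \subseteq (\ell_y \cap X) \setminus Z_y$ for general $y$. By \eqref{Half}, its degree satisfies
\[ e \ \le \ d - \delta \ \le \ n \ < \ d-n. \]

If $s = n$, then $S = X$, and Proposition \ref{Collinear} gives $e \ge d-n$, a contradiction. If $0 < s < n$, then Theorem \ref{ThmB} gives $p_g(S) = 0$, contrary to hypothesis. So $S$ is a single point $p \in X$.

It follows that for general $x \in X$, the line $\ell_{f(x)}$ is the line joining $x$ to $p$. Thus projection from $p$ factors as $g \circ f$, where $g(y)$ is $\ell_y$ regarded as a point of the $\PP^n$ of lines through $p$. Comparing degrees gives $d-1 = \delta \cdot \deg (g)$. By \eqref{Half}, $g$ is birational.
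\end{proof}

Theorem \ref{ThmA} follows at once from Theorem \ref{ThmC} and the next result. We prove it by Voisin's method \cite{Voisin}, using vector fields on the universal hypersurface as in \cite{Siu}.

\begin{proposition}[Ein \cite{Ein}]\label{Ein}
Let $X \subseteq \PP^{n+1}$ be a very general hypersurface of degree $d \ge 2n+1$. Then every subvariety $S \subseteq X$ of dimension $s \ge 1$ has $p_g(S) > 0$.
\end{proposition}

\begin{proof}
Let $V$ be the vector space of forms of degree $d$ in $u_0, \ldots, u_{n+1}$, let $N = \dim V$, and put
\[ \XX \ = \ \{ (F,x) \in V \times \PP^{n+1} \ : \ F(x) = 0\}. \]
This is a vector bundle over $\PP^{n+1}$, whose fibre $V_x$ consists of the forms vanishing at $x$. So $\XX$ is smooth of dimension $N+n$. By adjunction $K_\XX = \OO_\XX(d-n-2)$, all twists being pulled back from $\PP^{n+1}$.

We claim that $T_\XX(1)$ is globally generated. For a form $P$ of degree $d-1$, the assignment
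\[ (F,x) \ \mapsto \ (x_i u_j - x_j u_i)\, P(u) \ \in \ V_x \]
is linear in $x$, so it defines a section of $T_{\XX/\PP^{n+1}}(1)$. These sections generate $T_{\XX/\PP^{n+1}}(1)$, because the linear forms $x_iu_j - x_ju_i$ generate the ideal of $x$. The group $\mathrm{GL}_{n+2}$ acts on $\XX$, and transitively on $\PP^{n+1}$. The vector fields of this action, multiplied by linear forms, therefore generate the quotient $T_\XX(1)/T_{\XX/\PP^{n+1}}(1)$. This proves the claim. Since $d+s-2n-2 \ge 0$, it follows that
\begin{equation}\label{GG}
\Omega_\XX^{N+s} \ \cong \ \Lambda^{n-s}\, T_\XX \otimes K_\XX \ \cong \ \Lambda^{n-s}\big(T_\XX(1)\big) \otimes \OO_\XX(d+s-2n-2)
\end{equation}
is globally generated.

Next we spread $S$ out. The subvarieties of the fibres of $\XX \to V$ are parametrized by an open subset of the relative Hilbert scheme, which has countably many components. By resolution of singularities, generic smoothness and Noetherian induction, this parameter space is a countable union of smooth locally closed subvarieties $H$ with two properties: the universal subvariety over $H$ has a simultaneous resolution, and $H \to V$ is either smooth or not dominant. Take $X = \{F=0\}$ with $F$ outside the images of the non-dominant strata. Then $S$ corresponds to a point of a stratum $H$ that is smooth over $V$. Choose a local analytic section of $H \to V$ through this point, defined on a ball $\Delta \subseteq V$ around $F$. We obtain a smooth proper family $\cS \to \Delta$ and a map
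\[ h : \cS \lra \XX \]
over $V$, whose restriction to the fibre over $F$ is a desingularization $\widetilde S \to S$.

At a general point $q \in \widetilde S$, the map $h$ is an immersion. Indeed, a vector killed by $dh$ projects to zero in $V$, so it is tangent to $\widetilde S$, and $\widetilde S \to S$ is an isomorphism near $q$. As $\dim \cS = N+s$, the map $h^*\Omega_\XX^{N+s} \to K_\cS$ is surjective at $q$. By \eqref{GG}, some global section of $K_\cS$ is non-zero at $q$. Its restriction to the fibre is a non-zero section of $K_\cS|_{\widetilde S} \cong K_{\widetilde S}$.
\end{proof}

\begin{remark} \textbf{(Special hypersurfaces).}
The hypothesis of Theorem \ref{ThmC} cannot be dropped. A smooth surface in $\PP^3$ of degree $d \ge 5$ that contains a twisted cubic has $\irr(X) = d-2$ \cite[Theorem 1.3]{BCD}. In that example the $\ell_y$ are the secant lines of the cubic, and $S$ is the cubic itself.
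\end{remark}

\section{Open Problems}

We close with two questions that the argument leaves unanswered. The first is close to the conjecture of \cite{BCD} mentioned in the Introduction.

\begin{problem}
In Theorem \ref{ThmB}, must $S$ contain a rational curve?
\end{problem}

\noindent If so, the hypothesis of Theorem \ref{ThmC} could be replaced by the absence of rational curves on $X$. For very general $X$, that is a theorem of Clemens \cite{Clemens}.

\begin{problem}
Describe the maps $X \dra \PP^n$ of degree $d-1$ when $X$ is very general of degree $d = 2n+1$.
\end{problem}

\noindent The assumption $d \ge 2n+2$ in Set-Up \ref{Setup}(b) served only to put the general fibre on a line. So the proof above shows that, in degree $2n+1$ as well, any such map with collinear general fibres is given by projection from a point of $X$.

\end{document}
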